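\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\const}{const}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{A short proof of the dichotomy for Hofer growth\\ on the two-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Buhovsky, Feuerstein, Polterovich and Shelukhin proved that an autonomous
Hamiltonian flow on $S^2$ either has linear growth in Hofer's metric or stays
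within distance $19\Area(S^2)$ of the identity. We give a short proof, with $2$
in place of $19$. Sublinear growth forces the signed frequencies of the closed
orbits enclosing a given area to cancel. The cancellation can be used separately
at each dyadic scale of areas, at the cost of two commutators with a rigid
rotation. The same estimate recovers their approximate conjugation of autonomous
flows to flows of functions of the height.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

Let $(M,\omega)$ be a closed connected symplectic manifold. A smooth function $H$
on $M\times[0,1]$ determines a time-dependent vector field by
$i_{X_t}\omega=-dH_t$, and the time-one maps of all such fields make up the group
$\Ham(M,\omega)$. The \emph{Hofer norm} of an element $\phi$ of this group is
\[
\|\phi\|=\inf\int_0^1\max_M|H_t|\,dt ,
\]
where $H$ ranges over the Hamiltonians with time-one map $\phi$ for which every
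$H_t$ has mean zero. The formula $d(\phi,\psi)=\|\phi^{-1}\psi\|$ defines a
bi-invariant metric \cite{H,LM}; see \cite{P} for background.

A time-independent function $F$ generates a one-parameter subgroup $\{f_t\}$,
whose growth rate is
\[
\rho(F)=\lim_{t\to+\infty}\frac{\|f_t\|}{t}.
\]
Can $\|f_t\|$ be unbounded although $\rho(F)=0$? Polterovich and Siburg \cite{PSi}
ruled this out for compactly supported flows on open surfaces of infinite area.
Buhovsky, Feuerstein, Polterovich and Shelukhin \cite[Theorem 1.2]{BFPS} ruled it
out on the sphere, with the universal bound $19\Area(S^2)$. We give a short proof
of their theorem, which also lowers the constant.

\begin{thm}[Enhanced dichotomy]\label{thm:main}
Let $\omega$ be any area form on $S^2$. If $F\in C^\infty(S^2)$ satisfies
$\rho(F)=0$, then $\|f_t\|\leq 2\Area(S^2)$ for all $t\in\R$.
\end{thm}

Multiplying $\omega$ by a positive constant multiplies $d$ by the same constant.
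So, by Moser's theorem \cite{Mo}, we may and will work on the round sphere with
total area $1$.

Each component $\gamma$ of a regular level of $F$ is a closed orbit, with a
minimal period $T(\gamma)$. For $0<a<1/2$ put
\begin{equation}\label{eq:tau}
\tau_F(a)=\sum_\gamma\pm\frac1{T(\gamma)} ,
\end{equation}
where the sum is over those $\gamma$ which bound a disk of area $a$, and the sign
is positive if $F$ increases as one leaves the disk. These disks are pairwise
disjoint, so the sum is finite. Theorem \ref{thm:main} is immediate from the
following statement.

\begin{thm}\label{thm:tau}
For every $F\in C^\infty(S^2)$ the function $\tau_F$ is integrable, and:
\begin{itemize}
\item[(i)] $\|f_t\|\leq 2+|t|\int_0^{1/2}|\tau_F(a)|\,da$ for all $t\in\R$;
\item[(ii)] if $\rho(F)=0$, then $\tau_F=0$ almost everywhere.
\end{itemize}
\end{thm}

The proof of (i) is elementary. Part (ii) uses, as does \cite{BFPS}, the link
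quasi-morphisms of Cristofaro-Gardiner, Humili\`ere, Mak, Seyfaddini and Smith
\cite{CHMSS}, which build on work of Polterovich and Shelukhin \cite{PSh}. They
are our only input from Floer theory. No result of \cite{BFPS} is used.

In \cite{BFPS} the dichotomy comes from an approximate conjugation theorem, which
has since been applied in \cite{PSh2}. We do not need that theorem, but it follows
quickly from our estimate. Let $(\widehat{\Ham}(S^2),\widehat d\,)$ be the
completion of $\Ham(S^2)$. A continuous function $v$ generates a one-parameter
subgroup $\{\phi_{tv}\}$ of the completion, namely the limit of the flows of its
smooth uniform approximations.

\begin{thm}[Symmetrization]\label{thm:symm}
For every $F\in C^\infty(S^2)$ there are a continuous even function $v$ of the
height and elements $\psi_t\in\Ham(S^2)$ such that
\[
\widehat d(\psi_tf_t\psi_t^{-1},\phi_{tv})\leq 5\Area(S^2)\qquad\text{for all }t\in\R .
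\]
This property determines $v$ up to an additive constant. The subgroup
$\{\phi_{tv}\}$ is trivial or has linear growth.
\end{thm}

This corresponds to \cite[Theorem 1.3]{BFPS}, where the constant is $19$. There
uniqueness is worded for all one-parameter subgroups in the closure of the group
generated by even functions of the height. We prove it only among subgroups with a
continuous Hamiltonian.

Several of our ingredients come from \cite{BFPS}. A primitive of $\tau_F$ is, up
to normalization, the symmetrization of $F$ introduced there. We also borrow the
flattening of $F$ near critical levels, the use of Yorke's bound on periods
\cite{Y}, the dyadic grouping of nested annuli, and the subtraction of two link
quasi-morphisms. The telescoping argument in Lemma \ref{lem:shift} is Sikorav's
trick \cite{Sik}, in the algebraic form of Burago, Ivanov and Polterovich
\cite[Section 2.2]{BIP}; compare \cite[Lemma 2.1]{Buh}.

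Two changes shorten the proof. First, we work with the derivative of the
symmetrization, in the $L^1$ norm. The derivative is local in the area variable,
so each scale cancels by itself, and different scales never have to be brought
into a common position. Second, once the disks of one scale are ordered by size, a
rigid rotation of the sphere performs Sikorav's trick, even for unequal areas. As
a result, the proof of Theorem \ref{thm:main} needs no approximation by Morse
functions, no symmetrization of continuous functions, no H\"older inequality, no
conjugation lemma and no completion.

\medskip\noindent
{\sc Organization of the paper:} In Section \ref{sec:profile} we define flat
functions and their profiles, and approximate any Hamiltonian by flat ones.
Section \ref{sec:growth} contains the rotation argument (Section \ref{sec:shift}),
the proofs of the two parts of Theorem \ref{thm:tau} (Sections \ref{sec:upper} and
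\ref{sec:lower}), and the proof of Theorem \ref{thm:symm} (Section
\ref{sec:symm}). Section \ref{sec:disc} treats Hamiltonians of class $C^2$ and
comments on the constant.

\section{The profile of a Hamiltonian}\label{sec:profile}

The aim of this section is to replace $F$ by a finite sum of commuting functions,
each radial in a disk, while keeping track of $\tau_F$.

Let $p:S^2\to[0,1]$ assign to a point the area of the cap above its parallel. Thus
$1/2-p$ is the height, and the flow of $p$ is a rotation of period $1$. We write
$\phi_H$ for the time-one map of a time-independent function $H$, and
$\osc H=\max H-\min H$. Recall that $\phi_{H\circ\psi^{-1}}=\psi\phi_H\psi^{-1}$
for $\psi\in\Ham(S^2)$, and that $\phi_{H+K}=\phi_H\phi_K$ when $H$ and $K$
Poisson commute. We freely use the standard inequalities
\[
d(\phi_H,\phi_K)\leq\osc(H-K),\qquad
d(\phi\psi,\phi'\psi')\leq d(\phi,\phi')+d(\psi,\psi'),\qquad
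\|\phi\psi\phi^{-1}\psi^{-1}\|\leq2\|\psi\| .
\]

\subsection{Profiles of flat functions}

Put $D(b)=\{\zeta\in\C:\pi|\zeta|^2\leq b\}$ and
$A(a,b)=\{\zeta\in\C:a\leq\pi|\zeta|^2\leq b\}$. Embeddings of these sets are
understood to be defined on a neighborhood. A \emph{chart} is a symplectic
embedding $D(b)\to S^2$. A \emph{band} is a symplectic embedding $A(a,b)\to S^2$,
with $0<a<b<1/2$, such that the complementary open disk adjacent to the inner
boundary has area $a$. We call this open disk the \emph{hole} of the band. The
image and the hole together form the \emph{disk of the band}, which has area $b$.

Two disks of area less than $1/2$ cannot cover the sphere. Hence, if two bands
have disjoint images, then either their disks are disjoint or the disk of one lies
in the hole of the other. We also need the following standard form of Moser's
theorem.

\begin{lemma}\label{lem:moser}
\begin{itemize}
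\item[(a)] Let $e_k,e_k':D(b_k)\to S^2$, $1\leq k\leq m$, be two families of
charts, each with pairwise disjoint images. Then there is $\theta\in\Ham(S^2)$
with $\theta e_k=e_k'$ for all $k$.
\item[(b)] Let $e_1,\dots,e_l$ be bands such that the disk of $e_{i+1}$ lies in
the hole of $e_i$ for all $i<l$. Then there is one chart, onto the disk of $e_1$,
which extends all of them.
\end{itemize}
\end{lemma}

\begin{proof}
The smooth Schoenflies theorem and isotopy extension give an orientation
preserving diffeomorphism with the required values near the given disks or annuli.
It preserves the area of each component of their complement. On such a component,
the original and the pulled back area forms therefore differ by the differential
of a compactly supported $1$-form. Moser's argument \cite{Mo} makes the
diffeomorphism symplectic without changing the required values. Finally, every
symplectomorphism of $S^2$ is Hamiltonian.
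\end{proof}

Let $e:D(b)\to S^2$ be a chart and let $h:[0,\infty)\to\R$ be smooth with support
in $[0,b)$. Define $e_*h\in C^\infty(S^2)$ to be $h(\pi|\zeta|^2)$ at $e(\zeta)$
and zero off the image of $e$. If $e$ is a band defined on $A(a,b)$ and moreover
$\supp h'\subset(a,b)$, we define $e_*h$ using any chart which extends $e$. The
result is constant on the hole, so the choice does not matter.

For $n\in\{2,4,8,\dots\}$ let $I_n=\left(\frac1{2n},\frac1n\right)$. A band
defined on $A(a,b)$ has \emph{scale} $n$ if $[a,b]\subset I_n$.

\begin{defin}
A \emph{flat function} is a function presented as a finite sum
\[
G=\const+\sum_i(e_i)_*h_i ,
\]
where the $e_i:A(a_i,b_i)\to S^2$ are bands with pairwise disjoint images, each of
some scale, and $\supp h_i\subset[0,b_i)$, $\supp h_i'\subset(a_i,b_i)$. Its
\emph{profile} is $u=\sum_ih_i$.
\end{defin}

The summands Poisson commute, because their differentials have disjoint supports.

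\subsection{Profiles of smooth functions}

\begin{prop}[Flattening]\label{prop:flat}
Let $F\in C^\infty(S^2)$. Then $\tau_F$ is integrable, and there are flat
functions $G_\nu$ with profiles $u_\nu$ such that
\[
\osc(F-G_\nu)\to0\qquad\text{and}\qquad\int_0^{1/2}|u_\nu'-\tau_F|\to0
\qquad\text{as }\nu\to\infty .
\]
\end{prop}

We define the \emph{profile} of $F$ by $u_F(a)=-\int_a^{1/2}\tau_F$ for
$0\leq a\leq1/2$ and $u_F(a)=0$ for $a\geq1/2$. Since $u_\nu$ vanishes on
$[1/2,\infty)$, the proposition shows that $u_\nu\to u_F$ uniformly.

\begin{proof}
We may assume that $F$ is not constant.

{\em Step 1: annuli.} For a component $\gamma$ of a regular level, let
$s(\gamma)\leq1/2$ be the smaller of the two areas it bounds. Call a regular value
in $[\min F,\max F]$ \emph{good} if no component of its level has
$s\in\{\frac12,\frac14,\frac18,\dots\}$. Near a regular value the levels sweep out
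finitely many annuli, and along each of them the area on one side is strictly
monotone. So the regular values which are not good do not accumulate at any
regular value. By Sard's theorem, the set $V$ of good values is open and has full
measure in $[\min F,\max F]$.

The set $F^{-1}(V)$ is a disjoint union of at most countably many open annuli
$U_i$. On $U_i$ the function $s$ is smooth. It parametrizes the level circles by
an interval $J_i$, of length $\Area(U_i)$, which lies in one of the $I_n$. Write
$F=F_i(s)$ on $U_i$. The derivative of the enclosed area with respect to $F$ is,
up to sign, the period. Hence $F_i'=\pm1/T$, with the sign used in \eqref{eq:tau},
and the flow of $s$ has period $1$. Thus $s$ and the time of its flow, measured
from a transversal arc, are action-angle coordinates: each annulus
$\{a\leq s\leq b\}$ in $U_i$ is the image of a band on which $s=\pi|\zeta|^2$.
Extending $F_i'$ by zero outside $J_i$, we have $\tau_F=\sum_iF_i'$ off a
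countable set.

{\em Step 2: periods.} Regard the Hamiltonian vector field of $F$ as a map
$S^2\to\R^3$, and let $L$ bound the norm of its differential. A non-constant orbit
$x(t)$ of period $T$ satisfies $|\ddot x|\leq L|\dot x|$, and $\dot x$ has mean
zero over a period. Therefore
\[
\max|\dot x|\leq T\max|\ddot x|\leq TL\max|\dot x| ,
\]
so $1/T\leq L$ (cf.\ \cite{Y}). It follows that
\begin{equation}\label{eq:L1}
\sum_i\int|F_i'|\leq L\sum_i\Area(U_i)\leq L .
\end{equation}
In particular $\tau_F$ is integrable.

{\em Step 3: cut-off.} Choose smooth functions $\chi_\nu:\R\to[0,1]$ with compact
support in $V$ which converge to $1$ pointwise on $V$. Let $r_\nu$ be a primitive
of $\chi_\nu$, and put $G_\nu=r_\nu\circ F$. Then
\[
\osc(F-G_\nu)\leq\int_{\min F}^{\max F}(1-\chi_\nu)\to0 .
\]
The form $dG_\nu=\chi_\nu(F)\,dF$ has compact support in $\bigcup_iU_i$. So this
support lies in the interiors of finitely many bands $e_i$ from Step 1, at most
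one in each $U_i$. Define $h_i$ by $h_i'=\chi_\nu(F_i)F_i'$ on $J_i$, $h_i'=0$
elsewhere, and $h_i(1/2)=0$. Then $G_\nu-\sum_i(e_i)_*h_i$ has zero differential.
Hence $G_\nu$ is flat, and $u_\nu'=\sum_i\chi_\nu(F_i)F_i'$. By \eqref{eq:L1} and
dominated convergence, $u_\nu'\to\tau_F$ in $L^1$.
\end{proof}

\section{Hofer growth of subgroups}\label{sec:growth}

We now prove Theorems \ref{thm:tau} and \ref{thm:symm}. All the upper bounds come
from one lemma, which gathers radial functions on disjoint disks into the largest
disk.

\subsection{The rotation lemma}\label{sec:shift}

\begin{lemma}\label{lem:shift}
Let $n\geq2$ be an integer, and let $e_k:D(b_k)\to S^2$, $1\leq k\leq m$, be
charts with pairwise disjoint images, where $1/n>b_1\geq\dots\geq b_m$. Let $h_k$
be smooth with support in $[0,b_k)$, and put $H=\sum_k(e_k)_*h_k$ and
$h=\sum_kh_k$. Then
\[
d\big(\phi_H,\phi_{(e_1)_*h}\big)\leq
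\begin{cases}1/n&\text{if }m\leq n,\\ 2/n&\text{if }m<2n.\end{cases}
\]
\end{lemma}

\begin{proof}
Suppose first that $m\leq n$. The rotation $R$ through the angle $2\pi/n$ is
generated by $(p-1/2)/n$, so $\|R\|\leq1/(2n)$. It cyclically permutes $n$
disjoint open sectors between meridians, each of area $1/n$. Choose a chart $j$ on
$D(b_1)$ with image in one sector. The charts $R^{1-k}j|_{D(b_k)}$,
$1\leq k\leq m$, have disjoint images, so Lemma \ref{lem:moser}(a) gives
$\theta\in\Ham(S^2)$ with $\theta e_k=R^{1-k}j$ on $D(b_k)$. The map
$\psi=\theta^{-1}R\theta$ then satisfies
\[
\|\psi\|\leq\frac1{2n},\qquad\psi e_k=e_{k-1}\ \text{ on }D(b_k)\quad(2\leq k\leq m).
\]
The sum $g_k=h_k+\dots+h_m$ is supported in $[0,b_k)$, because the $b_k$ are
non-increasing. Put $K=\sum_{k\geq2}(e_k)_*g_k$, so that
$K\circ\psi^{-1}=\sum_{k\geq2}(e_{k-1})_*g_k$. Since $g_1=h$ and
$g_k-g_{k+1}=h_k$, with $g_{m+1}=0$, we get
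\[
H=(e_1)_*h+K-K\circ\psi^{-1}.
\]
The three terms are radial in the same disjoint charts, so they Poisson commute.
Thus
\[
\phi_H=\phi_{(e_1)_*h}\cdot\phi_K\psi\phi_K^{-1}\psi^{-1},
\]
and the distance in question is at most $2\|\psi\|\leq1/n$.

If $n<m<2n$, use this twice. First apply it to $e_n,\dots,e_m$, which are at most
$n$ charts, to replace $\sum_{k\geq n}(e_k)_*h_k$ by $(e_n)_*g_n$. Then apply it
to $e_1,\dots,e_n$.
\end{proof}

\subsection{The upper bound}\label{sec:upper}

\begin{prop}\label{prop:upper}
A flat function $G$ with profile $u$ satisfies $\|\phi_G\|\leq2+\int_0^{1/2}|u'|$.
\end{prop}

\begin{proof}
Group the summands by scale, writing $G=\const+\sum_nG_n$ and $u=\sum_nu_n$. Then
$u_n'$ equals $u'$ on $I_n$ and vanishes elsewhere.

Fix a scale $n$ which occurs, and consider the disks of the bands of that scale.
Any two are nested or disjoint. Their areas lie between $\frac1{2n}$ and
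$\frac1n$, so none of them contains two disjoint ones. Hence the disks inside a
given maximal disk are totally ordered by inclusion, and by Lemma
\ref{lem:moser}(b) their bands extend to a single chart. The maximal disks are
disjoint and have area greater than $\frac1{2n}$, so there are fewer than $2n$ of
them. Once they are ordered by size, $G_n$ is a function $H$ as in Lemma
\ref{lem:shift}, with $h=u_n$. Therefore
\[
\|\phi_{G_n}\|\leq\frac2n+\osc u_n\leq\frac2n+\int_{I_n}|u'| .
\]
Since $\phi_G=\prod_n\phi_{G_n}$ and $\frac22+\frac24+\frac28+\dots=2$, the
proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tau}(i)]
Take $G_\nu$ from Proposition \ref{prop:flat}. The function $tG_\nu$ is flat with
profile $tu_\nu$, so
\[
\|f_t\|\leq|t|\osc(F-G_\nu)+2+|t|\int_0^{1/2}|u_\nu'| .
\]
Let $\nu\to\infty$.
\end{proof}

\subsection{Sublinear growth forces cancellation}\label{sec:lower}

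Call a pair $(k,B)$ \emph{admissible} if $k\geq2$ is an integer and the number $C$
defined by $2B+(k-1)C=1$ satisfies $0<C<B$. For a continuous function $w$ on
$[0,1]$ put
\[
\ell_{k,B}(w)=\frac1k\sum_{j=0}^{k-1}w(B+jC)-\int_0^1w .
\]

\begin{thm}[{\cite[Theorems 7.6 and 7.7]{CHMSS}}]\label{thm:link}
For every admissible pair there is a homogeneous quasi-morphism
$\mu_{k,B}:\Ham(S^2)\to\R$, Lipschitz in Hofer's metric, such that
$\mu_{k,B}(\phi_{w(p)})=\ell_{k,B}(w)$ for all smooth $w:[0,1]\to\R$.
\end{thm}

This is the quasi-morphism of the link formed by the parallels $\{p=B+jC\}$, which
is monotone in the sense of \cite{CHMSS} with $\eta=(B-C)/2$. The last property is
Lagrangian control, with the sign adapted to our conventions.

Given $B\in(0,1/2)$, take $k\geq4$ with $k>1/B$. Then $(k,B)$ and $(k-2,B+C)$ are
admissible and have the same $C$. As observed in \cite[Section 2.2]{BFPS}, all but
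two points cancel in the difference:
\begin{equation}\label{eq:diff}
k\,\ell_{k,B}(w)-(k-2)\,\ell_{k-2,B+C}(w)=w(B)+w(1-B)-2\int_0^1w .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:tau}(ii)]
A homogeneous quasi-morphism is invariant under conjugation and additive on
commuting elements. By Lemma \ref{lem:moser}, each summand $(e_i)_*h_i$ of a flat
function $G$ is carried to $h_i(p)$ by a Hamiltonian diffeomorphism. Hence
$\mu_{k,B}(\phi_G)=\ell_{k,B}(u)$, where $u$ is the profile of $G$. Applying this
to $tG_\nu$ and letting $\nu\to\infty$, we obtain
\begin{equation}\label{eq:mu}
\mu_{k,B}(f_t)=t\,\ell_{k,B}(u_F).
\end{equation}
If $\rho(F)=0$, the left side is $o(t)$ by the Lipschitz property. So
$\ell_{k,B}(u_F)=0$ for all admissible pairs. Since $u_F$ vanishes on $[1/2,1]$,
identity \eqref{eq:diff} gives $u_F(B)=2\int_0^1u_F$ for every $B\in(0,1/2)$. Thus
$u_F$ is constant, and its derivative $\tau_F$ vanishes almost everywhere.
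\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\subsection{Symmetrization}\label{sec:symm}

For a function $u$ on $[0,1]$ let $Su=\frac12\big(u(p)+u(1-p)\big)$, an even
function of the height. The splitting in Step 1 below follows
\cite[Section 3.6]{BFPS}.

\begin{proof}[Proof of Theorem \ref{thm:symm}]
{\em Step 1.} Let $G$ be flat with profile $u$. We claim that some conjugate of
$\phi_G$ lies within distance $9/2$ of $\phi_{Su}$. We may assume that $G$ has at
least one band. By Lemma \ref{lem:moser}, after a conjugation a disk of largest
area among the disks of its bands is a cap $N=\{p\leq b\}$, with $b<1/2$. The disk
of each band lies in $N$ or is disjoint from $N$. Accordingly write
$G=\const+G_\inn+G_\out$, with profiles $u_\inn$ and $u_\out$ supported in
$[0,b)$.

The function $u_\out(p)$ is flat with profile $u_\out$, and its bands, one for
each scale, can be taken in $N$. Likewise $u_\inn(1-p)$ is flat with profile
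$u_\inn$, with bands in the opposite cap. So
\[
G_\out-u_\out(p)\qquad\text{and}\qquad G_\inn-u_\inn(1-p)
\]
are flat functions with zero profile, each a difference of two functions with
disjoint supports. Put $W=u_\out(p)+u_\inn(1-p)$. Two applications of Proposition
\ref{prop:upper} give $d(\phi_G,\phi_W)\leq4$. Finally, $W-Su=q(p)-q(1-p)$ for
$q=\frac12(u_\out-u_\inn)$. Lemma \ref{lem:shift} with $m=n=2$ gives
$d(\phi_W,\phi_{Su})=\|\phi_{W-Su}\|\leq1/2$, which proves the claim.

{\em Step 2.} Set $v=Su_F$. Given $t$, choose $\nu$ such that
\[
|t|\osc(F-G_\nu)+|t|\osc(v-Su_\nu)\leq1/2 .
\]
Step 1, applied to $tG_\nu$, yields $\psi_t$ with
$\widehat d(\psi_tf_t\psi_t^{-1},\phi_{tv})\leq5$. In particular $\{\phi_{tv}\}$
has growth rate $\rho(F)$. If this rate is zero, then $v=0$ by Theorem
\ref{thm:tau}(ii).

{\em Step 3.} Suppose that $v_1=w_1(p)$ and $v_2=w_2(p)$ are continuous, even in
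the height, and satisfy the estimate of the theorem. The $\mu_{k,B}$ extend to
Lipschitz functions on the completion, with
$\mu_{k,B}(\phi_{tv_i})=t\,\ell_{k,B}(w_i)$. By \eqref{eq:mu} and conjugation
invariance, $t\,\ell_{k,B}(w_i-u_F)$ is bounded in $t$. Hence
$\ell_{k,B}(w_1-w_2)=0$ for all admissible pairs. As $w_i(B)=w_i(1-B)$, identity
\eqref{eq:diff} shows that $w_1-w_2$ is constant.
\end{proof}

\section{Discussion}\label{sec:disc}

\subsection{Hamiltonians of class \texorpdfstring{$C^2$}{C2}}

In \cite[Theorem 3.1]{BFPS} the dichotomy is stated for $F\in C^2(S^2)$, with the
flow taken in the completion. Our results hold in this generality. Indeed, $F$
enters Section \ref{sec:growth} only through Proposition \ref{prop:flat}. Sard's
theorem, the formula $F_i'=\pm1/T$ and the bound \eqref{eq:L1} remain valid for
$C^2$ functions on a surface. What is lost is the smoothness of $r_\nu\circ F$.

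To restore it, fix $\nu$ and let smooth functions $\widetilde F$ tend to $F$ in
$C^1$. Over a compact neighborhood of $\supp\chi_\nu$ in $V$, the level circles of
$\widetilde F$ converge in $C^1$ to those of $F$, by the implicit function
theorem. The enclosed areas and the periods then converge uniformly. So these
values are eventually good for $\widetilde F$, the function
$r_\nu\circ\widetilde F$ is flat, and the derivative of its profile tends
uniformly to $\sum_i\chi_\nu(F_i)F_i'$. It suffices to take
$G_\nu=r_\nu\circ\widetilde F$ with $\widetilde F$ close enough to $F$.

\subsection{The optimal constant}

The flow of $p$ is periodic, so $\rho(p)=0$. Its time-$\frac12$ map displaces an
open hemisphere, and with it circles bounding any area $a<1/2$. By Chekanov's
theorem \cite{Ch}, a Hamiltonian displacing such a circle satisfies
$\int_0^1\osc H_t\,dt\geq a$. This map therefore has norm at least $1/4$. Thus the
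optimal constant in Theorem \ref{thm:main} lies between $1/4$ and $2$. We do not
know its value.

\end{document}
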